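\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\noindent\ignorespaces}{\hfill$\Box$\bigskip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A spectral condition for long cycles in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a spectral Erd\H{o}s--Gallai theorem for digraphs. It determines, up
to a factor $1+o(1)$, the least circumference of a digraph with given order $n$
and spectral radius $\mu$, in the whole range where this minimum tends to
infinity. The extremal constructions form an infinite sequence of families, of
which only the first two occur for graphs.

We also show that, for large $n$, the condition
$\mu>\sqrt{\lfloor n^{2}/4\rfloor}$ forces a directed cycle of every length from
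$2$ to $((3-\sqrt5)/2-\varepsilon)n$. This is sharp and stable, and it extends
the recent solution of Nikiforov's problem from graphs to all digraphs.

Finally, the spectral radius that forces an even directed cycle is
$(1/2+o(1))n/\ln n$.
\end{abstract}

\section*{Introduction}

Nikiforov \cite{Nik08} proved that a graph of large order $n$ and spectral
radius greater than $\sqrt{\lfloor n^{2}/4\rfloor}$ has cycles of all lengths up
to $n/320$, and asked for the best constant. After the improvements in
\cite{NiPe20,ZhLi23,LiNi23,Zha24}, Ning and Zhai \cite{NiZh26} showed that it is
\[
C_{0}=(3-\sqrt5)/2 .
\]
Behind this problem is a general one: how long a cycle does a given spectral
radius force? For graphs, the obstructions are cliques and complete split
graphs; see \cite{GaHo19,NiZh26}.

We solve the general problem asymptotically for digraphs, that is, without
assuming that the adjacency matrix is symmetric. Here counting arcs is of little
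use, since a transitive tournament has $\binom n2$ arcs and no cycle. The
spectral radius does detect cycles: Bressaud and Quas \cite{BrQu07} showed that
order $n$ and spectral radius $\mu>0$ force a cycle of length at most
$1+en/\mu$. We know of no earlier sharp result on long cycles.

Our digraphs have no loops or multiple arcs, but may contain digons, i.e.,
cycles of length $2$. Paths and cycles are directed, and a graph is regarded as
a digraph with a digon for each edge. Write $\mu(D)$ for the spectral radius of
the adjacency matrix of $D$.

For $1\le k\le n$ and $j\ge1$, define $S_{n,k,j}$ as follows. Join $k$ of the
$n$ vertices by digons to all vertices other than themselves. Split the
remaining $n-k$ vertices into classes $V_{1},\dots,V_{j}$ as equally as
possible, and add all arcs from $V_{a}$ to $V_{b}$ for $a<b$. Let $S_{n,k,0}$
consist of a complete digraph of order $k$ and $n-k$ isolated vertices. No cycle
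of $S_{n,k,j}$ is longer than $k(j+1)$. Our main result says that these digraphs
are asymptotically extremal, however the circumference compares with the order.

\begin{theorem}
\label{main}Let $\varepsilon>0$ and let $c$ be sufficiently large in terms of
$\varepsilon$. If a digraph $D$ of any order $n$ has no cycle longer than $c$,
then
\[
\mu(D)\le\mu(S_{n,k,j})
\]
for some $k$ and $j$ with $k(j+1)\le(1+\varepsilon)c$.
\end{theorem}

To make this explicit, set $\Phi_{j}(x)=(1+x/j)^{j}$ for $j\ge1$ and
$\Phi_{0}(x)=1$. For $0<\gamma\le1$, let $\kappa_{j}(\gamma)$ be the root in
$(0,\gamma]$ of $\kappa\,\Phi_{j}((1-\kappa)/\gamma)=\gamma$, and put
\[
\psi(\gamma)=\min_{j\ge0}\,(j+1)\kappa_{j}(\gamma).
\]
Then $\mu(D)\ge\gamma n$ forces a cycle of length at least
$(\psi(\gamma)-o(1))n$, and $\psi(\gamma)$ is best possible. Cliques ($j=0$) and
complete split graphs ($j=1$) are beaten by $j=2$ already at $\gamma=0.35$, and
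the best $j$ tends to infinity as $\gamma\to0$. As $x\to\infty$, the minimum of
$(j+1)/\Phi_{j}(x)$ is $(e/2+o(1))x^{2}e^{-x}$, attained for $j\sim x^{2}/2$.
Hence, for $(1+\varepsilon)n/\ln n\le\mu=o(n)$, the least circumference of a
digraph of order $n$ and spectral radius at least $\mu$ is
\[
\Big(\frac e2+o(1)\Big)\frac{n^{2}}{\mu}\,e^{-n/\mu}.
\]

It turns out that $\psi(1/2)=C_{0}$, and the theorem of Ning and Zhai holds for
all digraphs.

\begin{theorem}
\label{consec}Let $\varepsilon>0$ and let $n$ be sufficiently large. Every
digraph $D$ of order $n$ with $\mu(D)>\sqrt{\lfloor n^{2}/4\rfloor}$ has a cycle
of each length $t$ with $2\le t\le(C_{0}-\varepsilon)n$.
\end{theorem}

The balanced complete bipartite graph $T_{2}(n)$ shows that the hypothesis
cannot be weakened, and the graphs $S_{n,k,1}$ show that $C_{0}$ cannot be
increased. The corresponding stability statement also holds.

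\begin{theorem}
\label{stab}For every $\varepsilon>0$ there is $\theta>0$ such that every
digraph $D$ of sufficiently large order $n$ with $\mu(D)>(1/2-\theta)n$ has one
of the following properties:

(i) $D$ has a cycle of each length $t$ with $3\le t\le(C_{0}-\varepsilon)n$;

(ii) $D$ differs from a copy of $T_{2}(n)$ in at most $\varepsilon n^{2}$ arcs.
\end{theorem}

For a single prescribed length, the only further obstruction is divisibility.
Let $d(t)$ be the least positive integer that does not divide $t$.

\begin{theorem}
\label{single}As $t\to\infty$, uniformly in $n\ge t$, the largest spectral
radius of a digraph of order $n$ with no cycle of length $t$ is
\[
\big(\max\{1/d(t),\ \psi^{-1}(t/n)\}+o(1)\big)\,n .
\]
\end{theorem}

In graphs, an even cycle is forced by a spectral radius of order $\sqrt n$.
Digraphs need much more.

\begin{theorem}
\label{even}Let $q\ge2$ and let $n$ be sufficiently large. Every digraph $D$ of
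order $n$ with
\[
\mu(D)\ge\frac{n}{2\ln n-13\ln\ln n}
\]
has a cycle whose length is divisible by $q$. On the other hand, some digraph of
order $n$ with no even cycle has spectral radius at least $n/(2\ln 2n)-2$.
\end{theorem}

Four tools are used in the proofs. The first is an inequality for all digraphs.
It plays the role that the matching theorem of Feng, Yu and Zhang \cite{FYZ07}
plays in \cite{NiZh26}. Let $\nu(D)$ be the largest number of vertices of $D$
that can be covered by disjoint cycles.

\begin{theorem}
\label{cover}Let $D$ have order $n$ and spectral radius $\mu>0$. There are an
integer $j\ge0$ and a real number $0<k\le n$ such that
\[
k(j+1)\le\nu(D)\qquad\text{and}\qquad k\,\Phi_{j}\Big(\frac{n-k}{\mu}\Big)\ge\mu+1 .
\]
In particular, $\nu(D)\ge\psi(\mu/n)\,n$.
\end{theorem}

Since Rayleigh's principle is not available, we pass from the spectral radius to
short closed walks by the next lemma. Its proof is the Fej\'er kernel argument
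from Tur\'an's power sum method; see \cite{Mon94}.

\begin{lemma}
\label{trace}Let $D$ have order $n$, adjacency matrix $A$ and spectral radius
$\mu>0$. For every integer $s\ge2$ there is an integer $1\le l\le5(n/\mu)^{2}$
with $\tr A^{sl}\ge\mu^{sl}/2$.
\end{lemma}

Give a path with $l$ vertices the \emph{weight} $\mu^{-l}$, where $\mu=\mu(D)$.
The empty path is allowed and has weight $1$. Say that a path $P$ \emph{closes}
a nonempty path $R$ if the vertices of $R$, followed by those of $P$, form a
cycle of $D$.

\begin{lemma}
\label{sparse}Let $D$ have order $n$ and spectral radius $\mu>0$, and let
$b,\Phi\ge1$. Suppose that an acyclic digraph $F$ is obtained from $D$ by
deleting at most $bn$ arcs, and that for every nonempty path $R$ of $D$, the
paths of $F$ closing $R$ have total weight at most $\Phi$. Then
$\mu<440\,b\,(n/\mu)^{4}\,\Phi$.
\end{lemma}

The last tool is a directed form of \L uczak's connected matching method
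\cite{Luc99}, which Ning and Zhai applied to graphs. Regularity and periods were
combined in a similar way by Fox, Keevash and Sudakov \cite{FKS10}. Call a
digraph \emph{$d$-cyclic} if its vertices can be labeled by residues modulo $d$
so that the label increases by $1$ along every arc.

\begin{lemma}
\label{dense}For all $0<\eta<\gamma\le1$ there is $t_{0}$ with the following
property. Every digraph $D$ of sufficiently large order $n$ with
$\mu(D)\ge\gamma n$ has, for some $d\ge1$, a $d$-cyclic subdigraph $D^{*}$ such
that
\[
(\gamma-\eta)n\le\mu(D^{*})\le n/d,
\]
and $D$ has a cycle of length $t$ for every multiple $t$ of $d$ with
$t_{0}\le t\le(\psi(\gamma)-\eta)n$.
\end{lemma}

\section*{Proofs}

For the digraph $D$ under discussion, we use:

- $n$ for its order, $A$ for its adjacency matrix, and $e(D)$ for its number of arcs;

- $d^{+}(v)$ and $d^{-}(v)$ for the outdegree and indegree of a vertex $v$;

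- $\mu=\mu(D)$, $z=1/\mu$ and $x=n/\mu$; note that $x\ge1$;

- $\lambda_{1}=\mu,\lambda_{2},\dots,\lambda_{n}$ for the eigenvalues of $A$, in
order of decreasing modulus.

We use basic Perron--Frobenius theory and Schur's inequality
$\sum|\lambda_{i}|^{2}\le e(D)$. We also need the following four known results.
The first combines the theorems of Egerv\'ary and K\H{o}nig; see \cite{Sch03}.

\begin{fact}
\label{duality}In a bipartite graph with integer edge weights and a perfect
matching, the vertices can be given integer labels so that the two labels on
each edge sum to at least its weight, and all labels sum to the maximum weight
of a perfect matching. In any bipartite graph, a largest matching and a smallest
vertex cover have the same size.\hfill$\square$
\end{fact}

An ordered pair $(X,Y)$ of disjoint vertex sets is \emph{$\delta$-regular} if,
for all $X'\subset X$ and $Y'\subset Y$ with $|X'|\ge\delta|X|$ and
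$|Y'|\ge\delta|Y|$, the density of arcs from $X'$ to $Y'$ is within $\delta$ of
that from $X$ to $Y$.

\begin{fact}[Alon and Shapira \cite{AlSh04}]
\label{regularity}For every $\delta>0$ there is $M$ such that every digraph of
sufficiently large order $n$ has a vertex partition $V_{0},V_{1},\dots,V_{m}$
with $1/\delta\le m\le M$, $|V_{0}|\le\delta n$ and $|V_{1}|=\dots=|V_{m}|$, in
which all but at most $\delta m^{2}$ pairs $(V_{a},V_{b})$ with
$1\le a\ne b\le m$ are $\delta$-regular.\hfill$\square$
\end{fact}

\begin{fact}[H\"aggkvist and Thomassen \cite{HaTh76}]
\label{HT}For fixed $t$, a digraph of order $n$ with no cycle of length $t$ has
at most $n^{2}/2+O(n)$ arcs.\hfill$\square$
\end{fact}

\begin{fact}[Erd\H{o}s and Simonovits; see \cite{Sim68}]
\label{ES}For fixed $t\ge3$, a graph of order $n$ with at least
$(1/4-o(1))n^{2}$ edges and no cycle of length $t$ has a bipartite subgraph with
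$(1/4-o(1))n^{2}$ edges.\hfill$\square$
\end{fact}

Three simple observations will be used repeatedly. First,
\begin{equation}
\ln\Phi_{j}(x)=x-g(j,x),\quad\text{where}\quad
\frac{x^{2}}{2(j+x)}\le g(j,x)=\int_{0}^{x}\frac{s\,ds}{j+s}\le\frac{x^{2}}{2j}.
\label{g}
\end{equation}
In particular, $\Phi_{j}(x)$ increases with $j$ to $e^{x}$.

Second, let $F$ be an acyclic subdigraph of order $r$ in which every path has at
most $j$ vertices. Group its vertices by the length of the longest path ending
at them. A path is determined by its vertex set and meets each of the at most
$j$ groups at most once. By the AM--GM inequality,
\begin{equation}
\text{the paths of $F$ have total weight at most }\Phi_{j}(zr).\label{mirsky}
\end{equation}

Third, let $n_{1},\dots,n_{j}$ be the class sizes in $S_{n,k,j}$. Solving the
eigenvalue equations for $V_{j},V_{j-1},\dots,V_{1}$ in turn shows that, for
$\lambda>0$,
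\begin{equation}
\mu(S_{n,k,j})<\lambda\quad\text{if and only if}\quad
k\prod_{i=1}^{j}\Big(1+\frac{n_{i}}{\lambda}\Big)<\lambda+1.\label{S}
\end{equation}
The expression $\kappa\,\Phi_{j}((1-\kappa)/\gamma)/\gamma$ is strictly
increasing in $\kappa\in(0,\gamma]$, is at least $1$ at $\kappa=\gamma$, and is
strictly decreasing in $\gamma$. So $\kappa_{j}$ is well defined, continuous and
strictly increasing. Since $\kappa_{j}(\gamma)\ge\gamma e^{-1/\gamma}$ and
$\psi(\gamma)\le\gamma$, only $j\le e^{1/\gamma}$ matter in the definition of
$\psi$. Hence $\psi$ is a continuous increasing bijection of $(0,1]$. By
(\ref{S}), for fixed $j$ and $\gamma$,
\begin{equation}
\mu(S_{n,k,j})=(\gamma+o(1))n\quad\text{when }k=\lceil\kappa_{j}(\gamma)n\rceil.
\label{Slim}
\end{equation}

\subsubsection*{Proof of Theorem \ref{cover}}

\begin{proof}
Form a bipartite graph on two copies of $V(D)$, with an edge $u'v''$ of weight
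$1$ for each arc $uv$ and an edge $v'v''$ of weight $0$ for each vertex $v$. The
maximum weight of a perfect matching is $\nu(D)$. Write $-a_{v}$ and $b_{v}$ for
the labels of $v'$ and $v''$ given by Fact \ref{duality}. Then
\[
a_{v}\le b_{v}\ \text{ for all }v,\qquad a_{u}<b_{v}\ \text{ for all arcs }uv,
\qquad\sum_{v}(b_{v}-a_{v})=\nu(D).
\]
Let $K=\{v:a_{v}<b_{v}\}$. For $v\notin K$, call $a_{v}=b_{v}$ the level of $v$.
Levels increase strictly along the arcs of $D-K$. Let $m_{i}$ be the number of
vertices of level $i$, and set $\pi(s)=\prod_{i\ge s}(1+zm_{i})$.

Let $y$ be a nonnegative eigenvector to $\mu$. As $D-K$ is acyclic, we may
iterate the eigenvalue equation until $K$ is reached. This gives, for every $u$,
\[
\mu y_{u}=\sum_{v\in K}w(u,v)y_{v},
\]
where $w(u,v)$ is the total weight of the paths $P$ of $D-K$ for which $uPv$ is
a walk. In particular, $y$ does not vanish on $K$. The levels on such a path lie
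strictly between $a_{u}$ and $b_{v}$. The path is nonempty if $u=v$, and no such
path exists if $a_{u}\ge b_{v}$. Therefore, for $u\in K$,
\[
(\mu+1)y_{u}\le\pi(a_{u}+1)\sum_{v\in K}\frac{y_{v}}{\pi(b_{v})}.
\]
Dividing by $\pi(b_{u})$ and summing over $u\in K$, we obtain
\[
\mu+1\le\sum_{u\in K}P_{u},\qquad\text{where }P_{u}=\prod_{a_{u}<i<b_{u}}(1+zm_{i}).
\]

Choose $v\in K$ maximizing $P_{v}/(b_{v}-a_{v})$, and set $j=b_{v}-a_{v}-1$ and
$k=(\mu+1)/P_{v}$. Then $\mu+1\le\nu(D)P_{v}/(j+1)$, that is, $k(j+1)\le\nu(D)$.

Let $r$ be the number of vertices with level strictly between $a_{v}$ and
$b_{v}$, and let $r'=n-|K|-r$. Every $u\in K$ satisfies
$P_{u}\le P_{v}(1+z)^{r'}$, so $k\le|K|(1+z)^{r'}$. As $k\le\mu+1$, Bernoulli's
inequality gives
\[
|K|\ge k\Big(1-\frac1{\mu+1}\Big)^{r'}\ge k-r'.
\]
Thus $r\le n-k$, and
$\mu+1=kP_{v}\le k\Phi_{j}(zr)\le k\Phi_{j}(z(n-k))$. This also implies
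$k/n\ge\kappa_{j}(\mu/n)$, which proves the last assertion.
\end{proof}

\subsubsection*{Proof of Lemma \ref{trace}}

\begin{proof}
Let $L=\lceil4x^{2}\rceil\le5x^{2}$ and
$f(w)=\operatorname{Re}\sum_{l=1}^{L}(1-\frac{l}{L+1})w^{l}$. The harmonic
function $1+2f$ equals $1$ at the origin, and on the unit circle it is the
nonnegative Fej\'er kernel. By Harnack's inequality,
$1+2f(w)\ge(1-|w|)/(1+|w|)$, so $f(w)\ge-|w|$ for $|w|\le1$. Also $f(1)=L/2$,
and $\sum_{i}|z\lambda_{i}|^{s}\le x^{2}$ by Schur's inequality. Hence
\[
\sum_{l=1}^{L}\Big(1-\frac{l}{L+1}\Big)\tr(zA)^{sl}
=\sum_{i}f\big((z\lambda_{i})^{s}\big)\ge\frac L2-x^{2}\ge\frac L4 .
\]
The coefficients on the left sum to $L/2$, so one of the traces is at least $1/2$.
\end{proof}

\subsubsection*{Proof of Lemma \ref{sparse}}

\begin{proof}
Assume that $440bx^{4}\Phi z\le1$. Let $B$ be the set of deleted arcs, so that
$z^{2}|B|\le bxz$. Put $L=\lfloor10x^{2}\rfloor$ and
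$w_{l}(v,u)=z^{l-1}(A^{l})_{vu}$. We show by induction on $l\ge1$ that
\begin{equation}
w_{l}(v,u)\le2\Phi\quad\text{whenever}\quad l+\operatorname{dist}(u,v)\le L.
\label{ind}
\end{equation}

Fix a shortest path $R$ from $u$ to $v$; it has at most $L$ vertices. Consider a
walk of length $l$ from $v$ to $u$. One of the following holds:

- its interior is a path of $F$ closing $R$;

- some interior vertex lies on $R$;

- it uses an arc of $B$ between two interior vertices.

\noindent Walks of the first kind contribute at most $\Phi$ to $w_{l}(v,u)$. In
the other two cases, split the walk at the vertex or arc in question. Both
pieces lie on a closed walk of length at most $L$, so the induction hypothesis
applies to them. Summing over the position of the split and over the vertex or
arc, we get
\[
w_{l}(v,u)\le\Phi+(L^{2}z+Lbxz)(2\Phi)^{2}\le\Phi+440bx^{4}z\Phi^{2}\le2\Phi .
\]
This proves (\ref{ind}).

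Every closed walk uses an arc of $B$. Thus, for $2\le l\le L$,
\[
\tr(zA)^{l}\le l\sum_{uv\in B}z^{2}w_{l-1}(v,u)\le20bx^{3}z\Phi<\frac12,
\]
contradicting Lemma \ref{trace} with $s=2$.
\end{proof}

\subsubsection*{Proof of Lemma \ref{dense}}

\begin{proof}
Choose positive constants $\xi,\beta,\delta$ in this order, each sufficiently
small in terms of $\gamma$, $\eta$ and its predecessors. Take the partition from
Fact \ref{regularity}, and let $s=|V_{1}|$. Let $R$ be the digraph on
$\{1,\dots,m\}$ in which $ab$ is an arc if $(V_{a},V_{b})$ is $\delta$-regular
with density at least $\beta$. Let $D'$ consist of the arcs of $D$ in these
pairs. At most $(\beta+4\delta)n^{2}\le2\beta n^{2}$ arcs are lost.

We first check that $\mu(D')\ge(\gamma-\xi)n$; for a general continuity result
of this type, see \cite{GKLPS25}. Fix $p\ge3$ with
$(\gamma^{2}/4)^{1/(p-2)}\ge1-\xi$. Lemma \ref{trace} gives
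$r\in[p,5p/\gamma^{2}]$ with $\tr A^{r}\ge(\gamma n)^{r}/2$. At most
$2\beta rn^{r}\le(\gamma n)^{r}/4$ closed walks of length $r$ use a lost arc. By
Schur's inequality, $(\gamma n)^{r}/4\le n^{2}\mu(D')^{r-2}$, and the bound
follows.

Choose a strong component $Q$ of $R$ such that the subdigraph $D^{*}$ of $D'$
induced by the corresponding sets $V_{a}$ has $\mu(D^{*})=\mu(D')$. Let $d$ be
the greatest common divisor of the cycle lengths of $Q$. Then $Q$ and $D^{*}$
are $d$-cyclic. So $\mu(D^{*})^{d}$ is at most the product of the sizes of the
$d$ label classes, and $\mu(D^{*})\le n/d$. Moreover,
$\mu(Q)\ge\mu(D^{*})/s\ge(\gamma-\xi)m$. Adding isolated vertices to $Q$ to
reach order $m$ and applying Theorem \ref{cover}, we get
\[
(1-2\xi)s\,\nu(Q)\ge(1-2\xi)\psi(\gamma-\xi)\,sm\ge(\psi(\gamma)-\eta)n .
\]

There is $t_{0}\ge4$, depending only on $M$, such that every multiple
$t'\ge t_{0}$ of $d$ is the length of a closed walk through all vertices of $Q$.
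Let $t$ be as in the statement. Take disjoint cycles covering $\nu(Q)$ vertices,
and $\lceil(1-2\xi)s\rceil$ copies of each. Subtract their lengths from $t$ one
at a time until the remainder $t'$ lies in $[t_{0},t_{0}+m)$. Insert the copies
used into a closed walk of length $t'$ through all vertices. The result is a
closed walk $a_{1}\dots a_{t}a_{1}$ in $Q$ that visits each vertex at most
$(1-\xi)s$ times.

We embed this walk greedily. If $ab$ is an arc of $R$ and $T\subset V_{b}$ has
$|T|\ge\delta s$, then all but $\delta s$ vertices of $V_{a}$ have at least
$\beta|T|/2$ outneighbors in $T$, and similarly for inneighbors. Choose
$v_{1}\in V_{a_{1}}$ with at least $\beta s/2$ outneighbors in $V_{a_{2}}$ and
at least $\beta s/2$ inneighbors in $V_{a_{t}}$. Reserve a set $Z$ of
$\lceil\xi\beta s/4\rceil$ of these inneighbors. Call a vertex free if it is
neither reserved nor already chosen. Every $V_{a}$ always has at least $\xi s/2$
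free vertices, and $\xi\beta/4>\delta$. So we can extend $v_{1}$ to a path
$v_{1}\dots v_{t-2}$ in which each $v_{i}\in V_{a_{i}}$, when chosen, has at
least $\xi\beta s/4$ free outneighbors in $V_{a_{i+1}}$. Finally, choose a free
outneighbor $v_{t-1}\in V_{a_{t-1}}$ of $v_{t-2}$ that has an outneighbor
$v_{t}\in Z$. Then $v_{1}\dots v_{t}$ is a cycle.
\end{proof}

\subsubsection*{Proof of Theorem \ref{main}}

\begin{proof}
We may take $\varepsilon<1$. Suppose that there is a sequence of counterexamples
with $c\to\infty$; we pass to subsequences freely. We have
$(1+\varepsilon)c<n$, for otherwise $S_{n,n,0}$ would do. Call a pair of
integers $k\ge1$, $j\ge0$ \emph{admissible} if $k(j+1)\le(1+\varepsilon)c$. By
assumption, $\mu>\mu(S_{n,k,j})$ for every admissible pair.

\medskip\noindent\emph{Case 1: $\mu/n\to\gamma>0$.} By Lemma \ref{dense},
$c\ge(\psi(\gamma)-o(1))n$. Hence $\gamma<1$, and we can choose
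$\gamma'\in(\gamma,1)$ with $\psi(\gamma')<(1+\varepsilon)\psi(\gamma)$. If $j$
attains $\psi(\gamma')$, then $(\lceil\kappa_{j}(\gamma')n\rceil,j)$ is
admissible, contradicting (\ref{Slim}).

\medskip
From now on, $x\to\infty$. The admissible pair $(c+1,0)$ shows that $zc<1$. For
an admissible pair with $j\ge1$ we have $k+j\le\min\{2c,n\}$, and so
\[
\prod_{i}(1+zn_{i})\ge\Phi_{j}\big(x-z(k+j)\big)\ge e^{-2zc}\Phi_{j}(x).
\]
Thus (\ref{S}) gives $zk\Phi_{j}(x)<(1+z)e^{2zc}$. The pair
$(\lfloor c/2\rfloor,1)$ now shows that $zc\to0$. Consequently,
\begin{equation}
zk\,\Phi_{j}(x)\le1+o(1)\quad\text{uniformly over admissible pairs.}\label{adm}
\end{equation}

Run a depth-first search in $D$, and number the vertices $1,\dots,n$ in the
reverse of the order in which they are finished. Let $F$ be the acyclic digraph
formed by the arcs $uv$ with $u<v$, and let $B$ be the set of the other arcs. If
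$uv\in B$, then $v$ is an ancestor of $u$ in the search forest. As no cycle is
longer than $c$, fewer than $c$ arcs of $B$ leave each vertex.

\medskip\noindent\emph{Case 2: $c\le x^{3/2}$.} Fix a nonempty path $R$ of $D$,
and let $Y$ be the set of vertices that lie on paths of $F$ closing $R$. Every
nonempty path of $F[Y]$ extends to a path closing $R$: prefix the beginning of a
closing path through its first vertex, and append the end of one through its
last vertex. No vertex is repeated, since $F$ is acyclic. So paths of $F[Y]$
have at most $c$ vertices. By (\ref{mirsky}), Lemma \ref{sparse} applies with
$b=c$ and $\Phi=\Phi_{c}(x)$, giving $\mu<440x^{6}\Phi_{c}(x)$.

Let $j=\lceil(1+\varepsilon/2)c\rceil$. Applying (\ref{adm}) to $(1,j)$, we find
that $\ln\Phi_{j}(x)-\ln\Phi_{c}(x)=O(\ln x)$. However, by (\ref{g}),
\[
\ln\Phi_{j}(x)-\ln\Phi_{c}(x)\ge\frac{\varepsilon c}{2}\int_{0}^{x}\frac{s\,ds}{(2c+s)^{2}}.
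\]
If $c\le\sqrt x$, the integral is at least $\frac14\ln(x/2c)$, so the right side
is at least $\varepsilon c(\ln x)/20$. If $\sqrt x<c\le x^{3/2}$, the right side
is at least $\varepsilon cx^{2}/(4(2c+x)^{2})\ge\varepsilon\sqrt x/36$. As $c$
and $x$ tend to infinity, either bound is a contradiction.

\medskip\noindent\emph{Case 3: $c>x^{3/2}$.} We shall find a matching of $k$
arcs in $B$, and join these arcs into one cycle by paths of $F$ with at least
$j$ interior vertices. The numbers $k$ and $j$ will be too large for (\ref{adm}).

Apply (\ref{adm}) to the pair
$(\lfloor c/\lfloor x^{3/2}\rfloor\rfloor,\lfloor x^{3/2}\rfloor-1)$. In view of
(\ref{g}), this gives
\begin{equation}
zce^{x}\le e^{\sqrt x}.\label{small}
\end{equation}
In particular $zx\to0$, so $(1+z)^{i}=(1-o(1))e^{zi}$ uniformly for $i\le n$. Set
\[
\theta=e^{-2\sqrt x},\qquad r=\lceil\mu x^{2/3}\rceil,\qquad h=\lceil3x\rceil .
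\]
Note that $r=o(n)$ and $(1+z)^{-r}=o(\theta^{4})$.

Let $U$ be a random set containing each vertex independently with probability
$z/(1+z)$. We always list $U$ and its subsets in increasing order, and until the
end of the proof, paths are paths of $F$. For vertex sets $P\subset J$,
\begin{equation}
\Pr(U\cap J=P)=z^{|P|}(1+z)^{-|J|}.\label{prob}
\end{equation}
Call $v$ \emph{initial} if $\Pr(vU\text{ is a path})\ge\theta^{2}$, and call $u$
\emph{terminal} if $\Pr(Uu\text{ is a path})\ge\theta^{2}$. If $vU$ is a path,
then $U$ misses $[1,v]$. Hence initial vertices lie in $[1,r]$, and likewise
terminal vertices lie in $(n-r,n]$. Let $B^{*}$ be the set of arcs of $B$ from
terminal to initial vertices. It forms a bipartite graph; let $k$ be the size of
a largest matching in it. Finally, let
\[
p=\Pr\big(U\cap(r,n-r]\text{ is a path}\big).
\]

\medskip\noindent\emph{Claim A. We have $p\ge\theta$ and $zke^{x}p\ge1-o(1)$.}

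Let $\alpha_{v}=\theta+\sqrt p\,(1+z)^{-v}$ if $v$ is initial, and
$\alpha_{v}=\theta$ otherwise. Let $\beta_{u}=\theta+\sqrt p\,(1+z)^{u-n-1}$ if
$u$ is terminal, and $\beta_{u}=\theta$ otherwise. Let $W_{vu}$ be the total
weight of the paths $P$ for which $vPu$ is a path. Then
\[
W_{vu}=(1+z)^{n}\Pr(vUu\text{ is a path})\le e^{x}\alpha_{v}\beta_{u}.
\]
Indeed, for initial $v$ and terminal $u$ this follows from the independence of
the parts of $U$ in $[1,v]$, $(r,n-r]$ and $[u,n]$. For all other pairs the
probability is less than $\theta^{2}$.

Identify $F$ and $B$ with their adjacency matrices. Both are nilpotent, and
$(I-zF)^{-1}=I+zW$. Let $y$ be a nonnegative eigenvector to $\mu$, and put
$y'=zBy$. From $y=zFy+y'$ we get $y=(I+zW)y'$. So $y'\ne0$ and
$y'=zBy'+z^{2}BWy'$. Therefore, entrywise,
\[
y'=z^{2}\sum_{i\ge0}z^{i}B^{i+1}Wy'\le z^{2}e^{x}(\beta^{T}y')\sum_{i\ge0}z^{i}B^{i+1}\alpha .
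\]
Multiplying by $\beta^{T}$ and cancelling $\beta^{T}y'>0$, we obtain
\[
1\le z^{2}e^{x}\sum_{i\ge0}z^{i}\beta^{T}B^{i+1}\alpha .
\]
The entries of $\alpha$ and $\beta$ are at most $2$, and the entries of
$B^{i+1}$ sum to at most $nc^{i+1}$. By (\ref{small}), we have
$z^{2}e^{x}nc\le xe^{\sqrt x}$ and $zc\le e^{\sqrt x-x}$. Hence the terms with
$i\ge1$ contribute $o(1)$. In the term $i=0$, the summands containing a factor
$\theta$ contribute at most $3\theta xe^{\sqrt x}=o(1)$. What remains is
\[
1-o(1)\le z^{2}e^{x}p\sum_{uv\in B^{*}}(1+z)^{u-n-1}(1+z)^{-v}.
\]
The sum is at most $nc$, which gives $p\ge\theta$. By Fact \ref{duality},
$B^{*}$ is covered by $k$ vertices, and the arcs at any one vertex contribute at
most $\sum_{i\ge1}(1+z)^{-i}=1/z$ to the sum. This proves Claim A.

\medskip
Let $J=(2r,n-2r]$ and $x'=z|J|=(1-o(1))x$. Let $j$ be the least nonnegative
integer with
\begin{equation}
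\Phi_{j}(x')\ge(1-\theta)\,p\,(1+z)^{|J|}.\label{j}
\end{equation}
The right side lies strictly between $1$ and $e^{x'}$, so $j$ exists and $j\ge1$.

\medskip\noindent\emph{Claim B. Let $v$ be initial, let $u$ be terminal, and let
$X$ be a set of at most $5hc$ vertices. Then some path from $v$ to $u$ has
between $j$ and $j+4h$ interior vertices, none of them in $X$.}

Let $E$ be the event that $U\cap X=\emptyset$ and $|U|\le h$. The mean of
$2^{|U|}$ is at most $e^{x}$, so $E$ fails with probability at most
$5hzc+e^{x}2^{-h}=o(\theta^{2})$.

Let $N$ be the set of vertices in $(r,2r]$ that can be reached from $v$ by a
path of length at most $h$ whose vertices after $v$ avoid $X$. If $E$ holds and
$vU$ is a path, then $U$ misses $(r,2r]\setminus N$. As $v$ is initial, this
gives $(1+z)^{|N|-r}\ge\theta^{2}/2$. Hence
\[
\Pr(U\cap N=\emptyset)=(1+z)^{-|N|}\le2\theta^{-2}(1+z)^{-r}=o(\theta^{2}).
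\]
The same bound holds for the set $N'$ of vertices in $(n-2r,n-r]$ that reach $u$
by a path of length at most $h$ whose vertices before $u$ avoid $X$.

Thus, with probability at least $p-\theta^{2}\ge(1-\theta)p$, the event $E$
holds and $U\cap(r,n-r]$ is a path meeting both $N$ and $N'$. In that case
$U\cap J$ is a path inside the set $Y$ of those $w\in J\setminus X$ for which
there are paths from $v$ to $w$ and from $w$ to $u$, each of length at most $2h$
and with no interior vertex in $X$. By (\ref{prob}), the paths of $F[Y]$ have
total weight at least $(1-\theta)p(1+z)^{|J|}>\Phi_{j-1}(x')$. By
(\ref{mirsky}), $F[Y]$ has a path with exactly $j$ vertices. Extend it back to
$v$ and on to $u$, using the definition of $Y$. As $F$ is acyclic, the result is
a path, and Claim B follows.

\medskip
We deduce that
\begin{equation}
k(j+2)\le c.\label{kj}
\end{equation}
Otherwise, take disjoint arcs $u_{1}v_{1},\dots,u_{l}v_{l}$ of $B^{*}$, where
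$l=\lfloor c/(j+2)\rfloor+1$, and put $u_{l+1}=u_{1}$. For $i=1,\dots,l$ in
turn, join $v_{i}$ to $u_{i+1}$ by Claim B. Here $X$ consists of the ends of the
$l$ arcs and the interiors of the earlier paths, so
$|X|\le2+(l-1)(j+2+4h)\le5hc$. We obtain a cycle of length at least $l(j+2)>c$,
which is impossible.

By Claim A and (\ref{j}), we have $\ln(zk)+x\ge g(j,x')-o(1)$. The left side is
at most $\sqrt x$ by (\ref{small}) and (\ref{kj}), so (\ref{g}) shows that
$j/x\to\infty$. Writing $G=x^{2}/(2j)$, we therefore have
\begin{equation}
\ln(zk)+x\ge(1-o(1))G-o(1).\label{low}
\end{equation}
By (\ref{kj}), the pairs $(k,\lfloor(1+\varepsilon)j\rfloor)$ and
$(2k,\lfloor j/2\rfloor)$ are both admissible. So (\ref{adm}) and (\ref{g}) give
\[
\ln(zk)+x\le\frac{1+o(1)}{1+\varepsilon}\,G+o(1)\quad\text{and}\quad
\ln(zk)+x\le(2+o(1))G-\ln2+o(1).
\]
The first inequality contradicts (\ref{low}) if $G\ge1/4$, and the second does
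so if $G<1/4$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{stab}}

\begin{proof}
We first verify that $\psi(1/2)=C_{0}$. We have $\kappa_{0}(1/2)=1/2$ and
$2\kappa_{1}(1/2)=C_{0}<0.39$. For $j\ge2$ and $\kappa=0.39/(j+1)$, the value
$\kappa\Phi_{j}(2-2\kappa)$ is at most
\[
0.13\cdot1.87^{2},\qquad0.0975\,(5/3)^{3},\qquad0.078\,(3/2)^{4},\qquad0.065\,e^{2}
\]
for $j=2$, $j=3$, $j=4$ and $j\ge5$, respectively. All four numbers are less
than $1/2$, so $(j+1)\kappa_{j}(1/2)>0.39$.

Consider a sequence of digraphs with $n\to\infty$ and $\mu\ge(1/2-o(1))n$, each
missing a cycle length $t$ with $3\le t\le(C_{0}-\varepsilon)n$. It suffices to
show that, along a subsequence, $D$ differs from $T_{2}(n)$ in $o(n^{2})$ arcs.
Let $H$ be the graph formed by the digons of $D$. We claim that $H$ has a
bipartite subgraph with $(1/4-o(1))n^{2}$ edges.

Suppose that $t\to\infty$. Apply Lemma \ref{dense} with a small $\eta>0$ and
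$\gamma=1/2-\eta$. Then $d\le2$, and $d\ne1$ because the length $t$ is missing.
So $D^{*}$ is bipartite and has the eigenvalues $\pm\mu(D^{*})$. By Schur's
inequality, $e(D^{*})\ge(1/2-4\eta)n^{2}$. Hence $D^{*}$ has at least
$(1/4-4\eta)n^{2}$ digons, and the claim follows as $\eta$ is arbitrary.

Suppose instead that $t$ is constant. Fact \ref{HT} and Schur's inequality give
$\sum_{i\ge2}|\lambda_{i}|^{2}\le(1/4+o(1))n^{2}$. Every closed walk of length
$t$ repeats a vertex, so $\tr A^{t}=o(n^{t})$ and
\[
\mu^{t}\le|\lambda_{2}|^{t-2}(1/4+o(1))n^{2}+o(n^{t}).
\]
Thus $|\lambda_{2}|\ge(1/2-o(1))n$ and $\sum_{i\ge3}|\lambda_{i}|^{2}=o(n^{2})$.
Nonreal eigenvalues come in conjugate pairs, so $\lambda_{2}$ is real. Hence $H$
has $\frac12\tr A^{2}\ge(1/4-o(1))n^{2}$ edges, and Fact \ref{ES} proves the claim.

So $V(D)$ splits into sides $X$ and $Y$ of size $n/2+o(n)$, and all but $o(n)$
vertices are \emph{typical}, meaning that they are joined by digons to all but
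$o(n)$ vertices of the other side. A greedy choice of typical vertices gives the
following property.

\medskip\noindent(P) Let $2\le l\le n/2$. Two distinct typical vertices, on the
same side if $l$ is even and on different sides if $l$ is odd, are joined in $H$
by a path of length $l$ avoiding any two other prescribed vertices.

\medskip
By (P), $t$ is odd, and no arc joins two typical vertices of the same side.
Hence only $o(n^{2})$ arcs lie inside $X$ or $Y$, as required.
\end{proof}

\subsubsection*{Proof of Theorem \ref{consec}}

\begin{proof}
If $D$ has no digon, then the row sums of $(A+A^{T})/2$ are at most $(n-1)/2$,
and so $\mu\le(n-1)/2$. Thus in a sequence of counterexamples the missing length
$t$ is at least $3$. By the preceding proof, we may assume that $t$ is odd, that
(P) holds, and that every typical vertex has only $o(n)$ neighbors on its own side.

No vertex $v$ has $n/100$ inneighbors on one side and $n/100$ outneighbors on
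the other. Indeed, some typical inneighbor and typical outneighbor of $v$ would
then form a digon. This gives a cycle of length $3$, and (P) gives one of length
$t$ if $t\ge5$.

Let $Z$ be the set of vertices $v$ with $d^{+}(v)d^{-}(v)<n^{2}/5$. It contains
no typical vertex, so $|Z|=o(n)$. A vertex $v\notin Z$ has both degrees at least
$n/5$. By the previous paragraph, it has fewer than $n/100$ inneighbors and
fewer than $n/100$ outneighbors on one of the sides. So both its degrees are at
most $0.52n$, and hence at least $0.38n$. It therefore has at least $0.37n$
inneighbors and $0.37n$ outneighbors on the other side; say that $v$ is
\emph{attached} to that side.

Suppose that an arc $uv$ joins two vertices attached to the same side. Then at
least $n/5$ typical vertices of that side are both outneighbors of $v$ and
inneighbors of $u$. Again we get a cycle of length $t$, directly if $t=3$ and by
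(P) otherwise. Hence $D-Z$ is contained in a complete bipartite graph $K$ on the
same vertices, with parts of size $n/2+o(n)$. As
$\mu>\sqrt{\lfloor n^{2}/4\rfloor}$, the set $Z$ is nonempty.

Let $y$ be a nonnegative eigenvector to $\mu$ whose entries sum to $1$, and
write $y(T)$ for the sum over a set $T$. All entries are at most $1/\mu$, so
$y(T)=o(1)$ if $|T|=o(n)$. For typical $u\in X$ we have $\mu y_{u}=y(Y)+o(1)$.
Summing gives $y(X)\le y(Y)+o(1)$, and by symmetry both sums are $1/2+o(1)$. So
$y_{u}\le(1+o(1))/n$ for all typical $u$. Consequently, for $v\in Z$,
\[
d^{-}(v)\,y_{v}\le\frac{d^{-}(v)}{\mu}\Big(\frac{d^{+}(v)}{n}+o(1)\Big)\le\frac25+o(1).
\]
The graph $K$ has $\mu(K)\le(n-|Z|)/2$, and it has a Perron vector $f$ with all
entries $1+o(1)$. Multiply the eigenvalue equation of $D$ at each $u\notin Z$ by
$f_{u}$ and add. This yields
\[
(\mu-\mu(K))\sum_{u\notin Z}f_{u}y_{u}\le(1+o(1))\sum_{v\in Z}d^{-}(v)y_{v}.
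\]
The sum on the left is $1+o(1)$. Thus
$\mu\le n/2-(1/10-o(1))|Z|<\sqrt{\lfloor n^{2}/4\rfloor}$, a contradiction.
\end{proof}

\subsubsection*{Proof of Theorem \ref{single}}

\begin{proof}
It suffices to treat sequences with $t\to\infty$ along which $1/d(t)\to\gamma_{1}$
and $\psi^{-1}(t/n)\to\gamma_{2}$. Suppose that $\mu(D)\ge\gamma n$ for a fixed
$\gamma>\max\{\gamma_{1},\gamma_{2}\}$, and apply Lemma \ref{dense} with a small
$\eta$. Then $d<d(t)$, so $d$ divides $t$. Also
$t_{0}\le t\le(\psi(\gamma)-\eta)n$. Hence $D$ has a cycle of length $t$.

Conversely, a balanced blow-up of the cycle of length $d(t)$ has no cycle of
length $t$, and its spectral radius is $(\gamma_{1}+o(1))n$. For
$0<\gamma<\gamma_{2}$, take $j$ attaining $\psi(\gamma)$. The digraph in
(\ref{Slim}) then has circumference less than $t$ and spectral radius
$(\gamma+o(1))n$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{even}}

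\begin{proof}
Suppose that $\mu>0$ and no cycle of $D$ has length divisible by $q$. We begin
with the random labeling argument of Alon and Linial \cite{AlLi89}. If a
subdigraph had minimum outdegree greater than $q\ln n$, we could label its
vertices with random residues modulo $q$. With positive probability, every
vertex would have an outneighbor with the next label, and this would give a
forbidden cycle. So we can repeatedly remove a vertex of outdegree at most
$q\ln n$. Deleting the arcs that leave each vertex at the time of its removal
makes $D$ an acyclic digraph $F$, and at most $qn\ln n$ arcs are deleted.

Fix a nonempty path $R$, and let $Y$ be the set of vertices on paths of $F$
closing $R$. For $v\in Y$, let $L(v)$ be the set of residues modulo $q$ of the
positions of $v$ on these paths. As $F$ is acyclic, the part of one closing path
up to $v$ and the part of another after $v$ combine to a closing path. Hence
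$L(v)$ is a nonempty proper subset of $\mathbb Z_{q}$, and in particular
$L(v)-1\ne L(v)$. For the same reason, $L(u)+1\subset L(v)$ for every arc $uv$
of $F[Y]$. Let $Y_{i}=\{v\in Y:|L(v)|=i\}$. Every path of $F[Y]$ is a
concatenation of paths in $F[Y_{1}],\dots,F[Y_{q-1}]$, in this order.

Fix $i$, and list $Y_{i}$ so that all arcs of $F[Y_{i}]$ go forward. We read the
list and maintain a vector $a$ indexed by the $i$-subsets $L$ of
$\mathbb Z_{q}$. The entry $a_{L}$ is $1$ plus the total weight of the paths of
$F[Y_{i}]$ that end at an already read vertex $v$ with $L(v)=L$. Reading a
vertex with $L(v)=L$ replaces $a_{L}$ by $a_{L}+sa_{L-1}$ for some $0\le s\le z$.
The derivative of $\ln\|a\|_{2}$ with respect to $s$ is
$a_{L}a_{L-1}/\|a\|_{2}^{2}\le1/2$. So at the end
\[
\sum_{L}a_{L}\le2^{q/2}\|a\|_{2}\le2^{q}e^{z|Y_{i}|/2},
\]
and this bounds the total weight of the paths of $F[Y_{i}]$. Thus Lemma
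\ref{sparse} applies with $b=q\ln n$ and $\Phi=2^{q^{2}}e^{x/2}$. It gives
\[
n=\mu x<440\,q\,2^{q^{2}}x^{5}e^{x/2}\ln n .
\]
For $x\le2\ln n-13\ln\ln n$, the right side is $O(n/\sqrt{\ln n})$. This proves
the first assertion.

For the second, we use a digraph of the kind studied by Chung, Goddard and
Kleitman \cite{CGK94}. Its vertices are $0,1,\dots,n-1$. It has an arc $uv$
whenever $v-u$ is positive and odd, and an arc from each positive even vertex to
$0$. Every cycle passes through $0$ and is odd. Since no two cycles are
disjoint, the characteristic equation reads $\sum_{C}z^{|C|}=1$, the sum being
over all cycles. Let $m=\lfloor(n-1)/2\rfloor$. For $l\ge1$, any $2l$ of the
pairs $\{2i-1,2i\}$, $1\le i\le m$, determine a cycle of length $2l+1$, by
taking odd and even elements alternately. As $z\le1$, we obtain
\[
n\ge\mu+1\ge\sum_{l\ge0}\binom{m}{2l}z^{2l}\ge\frac{(1+z)^{m}}{2}\ge\frac{e^{m/(\mu+1)}}{2}.
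\]
Hence $\mu\ge m/\ln2n-1\ge n/(2\ln2n)-2$.
\end{proof}

\section*{Concluding remarks}

Theorem \ref{main} is asymptotic, and we have not identified the extremal
digraphs for given $n$ and $c$. Theorem \ref{cover} has no error term, which
suggests the following problem.

\medskip\noindent\textbf{Question} \emph{Does Theorem \ref{cover} remain true
for every digraph $D$ when $\nu(D)$ is replaced by the length of a longest cycle
of $D$?}

\medskip
Theorem \ref{even} gives the asymptotic threshold for every even $q$. For odd
$q$ it gives only the order of magnitude. To see the lower bound, take a cycle
of length $\ln n+O(1)$ that is not a multiple of $q$, and blow up all its
vertices but one equally. Every cycle of this digraph has that same length, and
its spectral radius is $(1/e+o(1))n/\ln n$. So for odd $q$ the threshold lies
between $(1/e-o(1))n/\ln n$ and $(1/2+o(1))n/\ln n$, and its constant remains open.

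\end{document}
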